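# A short proof that the Morse homotopy invariant equals the Kontsevich–Kuperberg–Thurston invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu proved that the Fukaya–Watanabe count of gradient flow graphs in a rational homology 3-sphere equals the Kontsevich–Kuperberg–Thurston invariant. We give a shorter proof, in all degrees. The main observation is that the pairs of points not related by the flow form an acyclic space. The linking class can therefore be supported on the related pairs, and two test spheres determine its weights. The proof needs no compactification of trajectory spaces and no cobordism computation.

## 1. Introduction

Kontsevich [K] and Kuperberg–Thurston [KT] defined invariants $z_n^{\rm KKT}$ of rational homology 3-spheres using configuration spaces; Lescop [L1] gives a detailed account. Extending work of Fukaya [F], Watanabe [W] defined invariants by counting graphs of gradient lines. Shimizu [S, Theorem 1.1] proved that, with the normalization of [S, §6],
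$$z^{\rm FW}_{2n,3n}(Y)=z_n^{\rm KKT}(Y)$$
for every rational homology sphere $Y$ and every $n\ge1$. His is the only proof we know of; see [M, §2.3] for a recent account of his construction.

We prove the same theorem. The new proof simplifies both halves of his argument.

**The Morse count.** In [S], the space of flow segments is compactified as a manifold with corners, using [W]. It is then blown up along the diagonal, its boundary is computed, and the resulting cycle is compared with differential forms through simplicial cochains. We replace these steps by an acyclicity lemma and two short computations (Lemmas 5–7). This is the main new idea. It needs no gluing of trajectories and no normal form for the metric at critical points.

**The correction term.** In [S], this is treated using 5-dimensional bordisms with 2-frames, spin cobordisms, and two computations with K3 surfaces. We evaluate one integral (Lemma 2), which gives all three normalizing constants at once. The Chern–Weil idea is due to Axelrod–Singer [AS] and Bott–Cattaneo [BC]. For $n=1$, compare [S, Appendix A].

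The face cancellations in Lemma 1 are the standard ones of [K, KT, L1], and we include their proofs. We also prove the genericity statement on the boundary of configuration space, which [S] illustrates by an example.

From [S] and [W] we take only definitions. The other inputs are textbook topology, the stable manifold theorem, and the facts about configuration spaces stated in §2.1.

## 2. Definitions and statement

Cohomology has real coefficients, and is Čech cohomology for spaces that are not manifolds. Boundaries are oriented with the outward normal first. A form or class is *odd* if the relevant involution changes its sign.

### 2.1. Configuration spaces and graphs

Identify an open ball around a point $\infty\in Y$ with one around $\infty\in S^3=\mathbb R^3\cup\infty$. Put $M=Y\setminus\infty$, and call the punctured ball the *end* of $M$. Put $V=\{1,\dots,2n\}$. We use the following facts from [L1].

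* The space of $k$ distinct ordered points of $M$ is the interior of a compact manifold with corners $C_k$. The projections to pairs of points extend smoothly, as does the involution $\iota(x,y)=(y,x)$.
* We have $\partial C_2=STM\sqcup\partial_\infty$, where $STM$ is the tangent sphere bundle and $\partial_\infty$ is the part where some point is at infinity. The limiting direction of $y-x$ defines a map $G:\partial_\infty\to S^2$, in which a point that stays finite counts as $0$.
* We have $H^*(C_2)\cong H^*(S^2)$. The *linking class* $\ell\in H^2(C_2)$ has value $1$ on a fibre of $STM$. By duality, $H^k(C_2,\partial C_2)=0$ for $k=2,3$.
* The open codimension-one faces of $C_{2n}$ are of two kinds. On $F(B)$, where $B\subset V$ and $|B|\ge2$, the points of $B$ collide and form a configuration in a tangent space, modulo translation and dilation. On $F(\infty;B)$, where $B\ne\emptyset$, they go to infinity and form a configuration in $\mathbb R^3\setminus0$, modulo dilation.
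* For an oriented rank 3 bundle $E\to X$, the configurations of $V$ in a fibre, modulo translation and dilation, compactify to a bundle $S_V(E)$ with fibres of dimension $6n-4$. Its codimension-one faces are the part over $\partial X$ and the collision faces for $B\subsetneq V$. It is oriented with the base first. For $E=TM$ this gives the boundary orientation of $F(V)$.

A form on $\partial C_2$ means a family of forms on the closed faces that agree on the corners. Such forms extend to $C_2$ and compute the cohomology of $\partial C_2$.

Let $\mathcal E_n$ be the set of connected loopless trivalent graphs on $V$ whose edges are oriented and numbered $1,\dots,3n$. For $\Gamma\in\mathcal E_n$, choose cyclic orders at the vertices so that listing the half-edges by vertices and listing them by edges differ by an even permutation. This defines a class $[\Gamma]$ in the space $\mathcal A_n(\emptyset)$ of Jacobi diagrams modulo AS and IHX. Renumbering edges preserves $[\Gamma]$, and reversing an edge negates it.

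The ends of the $i$-th edge give maps $P_i:C_{2n}\to C_2$ and $\phi_i:S_V(E)\to SE$, where $SE$ is the sphere bundle.

Let $X$ be a compact connected oriented 4-manifold with $\partial X=Y$ and $\chi(X)=0$. Extend the outward normal to a nowhere zero vector field, and let $E$ be its orthogonal complement. Thus $E|_Y=TY$ and $TX=\mathbb R\oplus E$. For 2-forms $\omega_i$ on $C_2$ and $W_i$ on $SE$, put
$$I(\vec\omega)=\sum_{\Gamma\in\mathcal E_n}[\Gamma]\int_{C_{2n}}\bigwedge_iP_i^*\omega_i,
\qquad
J(\vec W)=\sum_{\Gamma\in\mathcal E_n}[\Gamma]\int_{S_V(E)}\bigwedge_i\phi_i^*W_i .$$
By the Gysin sequence, there is a unique class $u\in H^2(SE)$ that has fibre integral $1$ and is odd under the antipodal map.

### 2.2. The KKT invariant

As in [S], fix a framing $\tau_0$ of $S^3$ with signature defect $2$ that is the standard framing of $\mathbb R^3$ outside a smaller ball around $\infty$. Let $\rho:TM\to TY|_M$ be the identity outside the end, and let it take the standard framing to $\tau_0$ on the end. Define
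$$r:\partial C_2\to STY$$
to be $\rho$ on $STM$, and to be $G$ on $\partial_\infty$, where $\tau_0$ identifies $S^2$ with $ST_\infty Y$. The map $r$ is smooth on each closed face and carries $\iota$ to the antipodal map.

Let $\tau$ be a framing of $M$ that is standard on the end. Then $\rho(\tau)$ extends to a framing $\bar\tau$ of $Y$, which we also view as a map $STY\to S^2$. The signature defect $\sigma(\tau)$ is defined through the relative Pontryagin number:
$$p_1(E,\bar\tau)=\sigma(\tau)+2+3\operatorname{Sign}X. \tag{1}$$
It takes more than one value as $\tau$ varies [L1, §1.5].

Let $\nu$ be the round area form on $S^2$ with integral $1$. Let $\omega_\tau$ be a closed extension of $r^*\bar\tau^*\nu$ to $C_2$. Then
$$z_n^{\rm KKT}(Y)=I(\omega_\tau,\dots,\omega_\tau)-\tfrac14\sigma(\tau)\,\delta_n,$$
where $\delta_n$ is the constant that makes this independent of $\tau$.

### 2.3. The Morse homotopy invariant

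Fix a metric on $M$ that is Euclidean on the end. A Morse function $f$ on $M$ is *admissible* if it equals $\langle a,x\rangle$ on the end, for some $a\in S^2$, and has critical points of indices $1$ and $2$ only. The letter $q$ denotes a critical point of index $1$, the letter $p$ one of index $2$, and $c$ one of either index.

Let $\Phi^t$ be the flow of $-\nabla f$. Let $A_c$ and $D_c$ be the sets of points converging to $c$ as $t\to+\infty$ and as $t\to-\infty$, respectively. They are embedded open discs.

Suppose $f$ is Morse–Smale, and orient the surfaces $A_q$ and $D_p$. Let $d_p\subset D_p$ be a small disc around $p$ bounded by a level curve. The intersection numbers $\partial_{pq}=\partial d_p\cdot A_q$ form the matrix of the Morse differential. It is invertible because $M$ is acyclic; call the inverse $(g_{qp})$. In $M^2\setminus\Delta$, where $\Delta$ is the diagonal, put
$$\mathcal M(f)=\{(x,\Phi^tx):t>0\}+\sum_{q,p}g_{qp}\,A_q\times D_p . \tag{2}$$
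The first term is oriented by $(x,t)$. This is the Morse propagator of [F, W], also constructed by Kuperberg and Lescop [L2].

The sign before the sum depends on the sign convention for the Morse differential. It is printed as $-$ in [S, §6] and as $+$ in [S, §8]. With our convention it is $+$.

For $\vec f=(f_1,\dots,f_{3n})$, the count of flow graphs is
$$N(\vec f)=2^{-3n}\sum_{\Gamma\in\mathcal E_n}[\Gamma]\;\#\bigcap_iP_i^{-1}\big(\mathcal M(f_i)+\mathcal M(-f_i)\big).$$
Points of the interior of $C_{2n}$ are counted here, with their signs and weights.

The field $\rho(\nabla f_i)$ extends to a vector field $\gamma_i$ on $Y$. Choose closed forms $W_i$ in the class $u$ such that $W_i|_{STY}$ is odd and is concentrated near
$$\{(x,v)\in STY:\gamma_i(x)\in\mathbb Rv\}. \tag{3}$$

The forms used in [S, §4.4] are of this kind. There $2W_i$ is dual to the cycle of directions $\pm\beta_i$, where $\beta_i$ is a section of $E$ extending $\gamma_i$. This cycle has degree $2$ over $X$. It is preserved by the antipodal map, which reverses the orientation of $SE$, so $[W_i]=u$.

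The invariant is
$$z^{\rm FW}_{2n,3n}(Y)=N(\vec f)-\big(J(\vec W)-\mu_n\operatorname{Sign}X-c_n\big). \tag{4}$$
Here $\mu_n$ is the constant for which $J(\vec W)-\mu_n\operatorname{Sign}X$ depends only on the forms $W_i|_{STY}$. The constant $c_n$ is the value of this difference when $Y=S^3$ and $W_i|_{STY}=\tau_0^*\nu_i$, for odd 2-forms $\nu_i$ on $S^2$ with integral $1$. We will prove that $\delta_n$, $\mu_n$ and $c_n$ exist and are unique.

**Theorem.** *Let $Y$ be a rational homology 3-sphere and let $n\ge1$. For a residual set of $3n$-tuples $\vec f$ of admissible functions, the intersections defining $N(\vec f)$ are finite and transverse, and*
$$z^{\rm FW}_{2n,3n}(Y)=z_n^{\rm KKT}(Y).$$
*The equality holds for every $X$ and all $W_i$ as above whose restrictions to $STY$ are supported sufficiently close to the sets (3).*

We show in §3 that (4) equals $z_n^{\rm KKT}(Y)$ if the count is replaced by a suitable integral. We show in §§4–5 that this integral is the count. Genericity is proved in §6.

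## 3. The integrals

Call $(\omega,W)$ a *propagating pair* if $\omega$ and $W$ are closed 2-forms on $C_2$ and $SE$ with $[W]=u$ and $\omega|_{\partial C_2}=r^*W$. Since $H^3(C_2,\partial C_2)=0$, every $W$ in the class $u$ belongs to such a pair, with $\omega$ depending only on $W|_{STY}$.

**Lemma 1.** *The difference $I(\vec\omega)-J(\vec W)$ is the same for all choices of propagating pairs $(\omega_i,W_i)$.*

*Proof.* Change one pair $(\omega,W)$ to another, $(\omega',W')$. Write $W'-W=dH$, and extend $r^*H$ to a 1-form $\eta$ on $C_2$. The closed form $\omega'-\omega-d\eta$ vanishes on the boundary. Since $H^2(C_2,\partial C_2)=0$, we can arrange that $\omega'-\omega=d\eta$ without changing $\eta|_{\partial C_2}$.

By Stokes' theorem, the changes in $I$ and $J$ are sums of integrals over faces, with $\eta$ or $H$ in place of one 2-form. The map $\rho$ identifies $F(V)$ with the face of $S_V(E)$ over $Y$, up to a null set. It preserves orientations and integrands, so these two faces contribute equally. We show that every other face contributes zero.

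*Faces $F(\infty;B)$.* The forms on the $e$ edges that meet $B$ are pulled back from $S^2$ by $G$. Their total degree is at least $2e-1$. If $B\ne V$, they depend only on the configuration at infinity, which has $3|B|-1$ parameters. Connectedness of $\Gamma$ gives $2e>3|B|$, so their product vanishes. If $B=V$, translation invariance leaves $6n-4<6n-1$ parameters, and the product again vanishes.

*Collision faces with $B\ne V$, in either space.* Let $x_b$, for $b\in B$, be the infinitesimal positions. Only edges inside $B$ depend on them. Let $v$ be the first vertex of $B$ with an edge leaving $B$. It has $k\le2$ edges inside $B$.

* Suppose $k=0$, or $k=1$ and $|B|\ge3$. We can move $x_v$, along its edge if it has one, without changing any edge direction. So the integrand, which has top degree, vanishes.
* Suppose $k=2$, with neighbours $b,b'\in B$, possibly equal. The involution $x_v\mapsto x_b+x_{b'}-x_v$ is defined almost everywhere and reverses orientation. It exchanges the integrands of $\Gamma$ and of a graph $\Gamma'$, obtained by swapping the numbers of these two edges and reversing both or neither. Since $[\Gamma']=[\Gamma]$, these terms cancel.
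* Suppose $B$ consists of two vertices joined by one edge. Of the four other half-edges at $B$, fix the one with the largest edge number and permute the remaining three cyclically. The three resulting graphs have the same integrand. A 3-cycle is even, so their classes are, up to a common sign, the three terms of the Jacobi (IHX) relation. Their sum is zero. ∎

**Lemma 2.** *There is $\lambda_n\in\mathcal A_n(\emptyset)$, depending only on $n$, with the following property. For every $\tau$, some closed form $W$ in the class $u$ satisfies*
$$W|_{STY}=\bar\tau^*\nu,\qquad J(W,\dots,W)=\lambda_n\,p_1(E,\bar\tau).$$

*Proof.* Give $E$ a metric and a metric connection for which $\bar\tau$ is orthonormal and parallel over $Y$. Let $W$ be the global angular form (see [BC, §3.1]). In a local orthonormal frame with connection forms $\theta_1,\theta_2,\theta_3$, it is
$$W=\nu+\frac1{4\pi}\,d\Big(\sum_jv_j\theta_j\Big),\qquad v\in S^2.$$
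It is closed and odd, has fibre integral $1$, and restricts to $\bar\tau^*\nu$ over $Y$.

Given $x\in X$, choose the frame so that the $\theta_j$ vanish at $x$. Along the fibre over $x$ we then have $W=\nu+\frac1{4\pi}\sum_j v_jF_j$, where the $F_j$ are the curvature forms. Integrating $\bigwedge_i\phi_i^*W$ over the fibre of $S_V(E)$ at $x$ therefore gives
$$\sum_{j,k}Q_{jk}\,F_j\wedge F_k,$$
where the symmetric matrix $Q$ depends only on $\Gamma$.

The maps $\phi_i$ are $SO(3)$-equivariant, so $Q$ is $SO(3)$-invariant and hence scalar. Finally, $\sum_jF_j\wedge F_j$ is a universal multiple of the Pontryagin form, whose integral over $X$ is $p_1(E,\bar\tau)$. ∎

**Proposition 3.** *We have $\delta_n=4\lambda_n$, $\mu_n=3\lambda_n$ and $c_n=2\lambda_n$. For all propagating pairs,*
$$I(\vec\omega)-\big(J(\vec W)-\mu_n\operatorname{Sign}X-c_n\big)=z_n^{\rm KKT}(Y).$$

*Proof.* The form of Lemma 2 makes a propagating pair with $\omega_\tau$. Lemma 1 and (1) therefore give
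$$I(\vec\omega)-\big(J(\vec W)-3\lambda_n\operatorname{Sign}X-2\lambda_n\big)
=I(\omega_\tau,\dots,\omega_\tau)-\lambda_n\sigma(\tau). \tag{5}$$

The left side does not involve $\tau$, and $\sigma$ is not constant. Hence $\delta_n=4\lambda_n$.

Neither $I(\vec\omega)$ nor the right side involves $X$. Hence $J(\vec W)-3\lambda_n\operatorname{Sign}X$ depends only on the forms $W_i|_{STY}$. The signature can vary, as $X\,\#\,2\mathbb{CP}^2\,\#\,(S^1\times S^3)$ shows. Hence $\mu_n=3\lambda_n$.

Finally, take $Y=S^3$ with the standard $\tau$, so that $\sigma(\tau)=0$. Here $G$ extends to $C_2$ as the direction of $y-x$, and we may take $\omega_i=G^*\nu_i$ and $\omega_\tau=G^*\nu$. Both integrals $I$ vanish by translation invariance. So (5) gives $c_n=2\lambda_n$. ∎

## 4. Supporting the linking class on the flow

Let $f$ be admissible and Morse–Smale. Put
$$A=\bigcup_cA_c,\qquad D=\bigcup_cD_c,\qquad L=A\cap D.$$
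Call the complement in $M$ of $\{|x|>R\}$, for a large $R$, the *core*. Outside it the orbits are straight, so an orbit that leaves the core never returns. A forward orbit either converges to a critical point or crosses a fixed level plane of $f$ far below the core. Hence the flow gives
$$M\setminus A\cong\mathbb R^2\times\mathbb R. \tag{6}$$

We need only one standard fact about long flow segments.

**Lemma 4.** *Suppose $x_k\to x$ and $\Phi^{t_k}x_k\to y$ in $M$, with $t_k\to\infty$. Then $x\in A_c$ and $y\in D_{c'}$, where $c=c'$ or $\operatorname{ind}c>\operatorname{ind}c'$.*

*Proof.* We have $f\ge f(y)$ on the forward orbit of $x$, so $x\in A_c$ for some $c$. Choose $s_k\le t_k/2$ with $\Phi^{s_k}x_k\to c$. Let $e_k$ be the first time in $[s_k,t_k]$ at which the orbit of $x_k$ reaches the boundary of a fixed small ball around $c$. Put $e_k=t_k$ if there is no such time.

Pass to a subsequence with $\Phi^{e_k}x_k\to x'$. Since $e_k-s_k\to\infty$, the backward orbit of $x'$ stays in the ball, so $x'\in D_c$. If $t_k-e_k$ has a bounded subsequence, then $y\in D_c$. Otherwise $x'\ne c$, and we repeat the argument from $x'$. By the Morse–Smale condition, the index drops at each repetition. ∎

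Taking $x_k\in A_{c'}$ and $y=c'$ shows that the closure of $A_{c'}$ adds only points of discs $A_c$ of higher index. So $A$ is closed, and each $A_q$ is open in $A$. Likewise $D$ is closed, and each $D_p$ is open in $D$. The set $L$ lies in the core, so it is compact.

**Lemma 5 (acyclicity).** *The set*
$$Z=\{(x,\Phi^tx):x\in M,\ t\ge0\}\ \cup\ (A\times D)$$
*is closed in $M^2$, and $M^2\setminus Z$ has the cohomology of a point.*

*Proof.* By (6) and the acyclicity of $M$, the map $H_c^*(M\setminus A)\to H_c^*(M)$ is an isomorphism. So $H_c^*(A)=0$, and $H_c^*(A\times D)=0$ by the Künneth formula.

The rest of $Z$ is the image of the injective immersion
$$\Psi:(M\setminus L)\times[0,\infty)\to M^2\setminus(A\times D),\qquad \Psi(x,t)=(x,\Phi^tx).$$
By Lemma 4, $\Psi$ is proper. So it is a closed embedding, and $Z$ is closed.

Since $H_c^*([0,\infty))=0$, the image of $\Psi$ also has $H_c^*=0$. Therefore $H_c^*(Z)=0$, and $H_c^*(M^2\setminus Z)\cong H_c^*(M^2)$. Poincaré duality finishes the proof. ∎

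Let $\gamma$ be the extension of $\rho(\nabla f)$ to $Y$. Put
$$\kappa=\{(x,v)\in STY: x\in L\ \text{ or }\ \gamma(x)\in\mathbb Rv\},
\qquad K=K(f)=(Z\setminus\Delta)\cup r^{-1}(\kappa).$$

The set $K$ is closed in $C_2$. To see this, let a sequence in $Z\setminus\Delta$ converge to a point $z\in\partial C_2$.

* Suppose $z\in ST_xM$ with $x\notin L$. The sequence is eventually $\Psi(x_k,t_k)$ with $t_k\to0$, so $z$ is the direction of $-\nabla f(x)$.
* Suppose $z\in\partial_\infty$. A pair $(x,y)\in Z\setminus\Delta$ either lies on a straight segment of direction $-a$, or has $x$ flowing into the core and $y$ flowing out of it. In the second case $x=sa+O(1)$ and $y=-s'a+O(1)$ with $s,s'\ge0$, where points of the core count as $O(1)$. In both cases $G(z)=-a$.

Thus $C_2\setminus K$ is a manifold with corners whose interior is $M^2\setminus Z$. It is acyclic by Lemma 5. **So $\ell$ has a unique lift**
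$$\alpha(f)\in H^2(C_2,\,C_2\setminus K).$$
We have $K(-f)=\iota K(f)$ and $\iota^*\ell=-\ell$. Uniqueness therefore gives
$$\alpha(-f)=-\iota^*\alpha(f). \tag{7}$$

Call a point of $K$ *regular* if it lies in one of the 4-manifolds
$$R_0=\Psi\big((M\setminus L)\times(0,\infty)\big),\qquad
R_{qp}=(A_q\times D_p)\setminus\{(x,\Phi^tx):t\ge0\}.$$
These are disjoint. They are open in $K$: for $R_{qp}$, note that by Lemma 4 no point of $A_q\times D_p$ is a limit of pairs $(x_k,\Phi^{t_k}x_k)$ with $t_k\to\infty$. Each $R_{qp}$ is connected, because the part removed lies in the surface $(A_q\cap D_p)^2$.

Orient these manifolds as in (2). Near a regular point, $\alpha(f)$ is a multiple of the Thom class of $K$. This multiple is locally constant, and we call it the *weight*.

**Lemma 6.** *The weight is $1$ on $R_0$ and $g_{qp}$ on $R_{qp}$. These are the coefficients of $\mathcal M(f)$.*

*Proof.* Suppose a closed oriented surface $\Sigma$ meets $K$ only at regular points, and transversally. Then $\ell(\Sigma)$ is the signed sum of the weights at those points. We apply this to two spheres.

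In positive coordinates $(t,s,w)$ along a flow segment, with $\partial_t=-\nabla f$, the manifold $R_0$ is cooriented by
$$d(s_y-s_x)\wedge d(w_y-w_x). \tag{8}$$

For $x\notin L$, let $\Sigma=\{x\}\times(\text{a small sphere around }x)$. It meets $K$ once, positively, in $R_0$, and $\ell(\Sigma)=1$. So the weight is $1$ at $\Psi(x,t)$ for small $t$, and hence for all $t>0$.

Let $m_{qp}$ be the weight on $R_{qp}$. Fix $p$, $p'$ and a point $y\in D_{p'}\setminus L$. Take $d_p$ small enough to miss $y$. Let $j$ be a short arc that crosses $D_{p'}$ positively at $y$ and meets $D$ nowhere else. The cylinder $d_p\times j$ misses $\Delta$, so its boundary $\Sigma$ has $\ell(\Sigma)=0$.

If a pair in $Z$ has its first point in $D$, then its second point is in $D$ too. So $\Sigma$ meets $K$ only at points $(x,y)$ with $x\in\partial d_p$. These are of two kinds.

* The points with $x\in A_q$ lie in $R_{qp'}$. Their signs add up to $\partial_{pq}$.
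* If $p=p'$, exactly one $x\in\partial d_p$ flows to $y$; otherwise none does. This point lies in $R_0$. Choose the coordinates so that $D_p=\{w=0\}$ is oriented by $(t,s)$. Then $\partial d_p\times j$ is oriented by $(s_x,w_y)$, and (8) restricts to $-ds_x\wedge dw_y$. So the sign is $-1$.

Thus $\sum_q\partial_{pq}m_{qp'}$ is $1$ if $p=p'$ and $0$ otherwise. That is, $m=g$. ∎

## 5. The integral is the count

To match a representative of $\alpha(f)$ with given boundary values, we use the following lemma. Fix a metric on $Y$. For small $\varepsilon>0$, put
$$O=\{(x,v)\in STY:\operatorname{dist}(x,L)<\varepsilon\ \text{ or }\ \angle(v,\mathbb R\gamma(x))<\varepsilon\}.$$
These open sets form a neighbourhood basis of $\kappa$.

**Lemma 7.** *An odd class in $H_c^2(r^{-1}O)$ is determined by its integral over a fibre of $STM$.*

*Proof.* The complement $STY\setminus O$ is a bundle of equatorial bands about the nonzero vectors $\gamma(x)$. On it the antipodal map is homotopic to the identity: retract to the equator and rotate about $\gamma(x)$. So it has no odd cohomology. Hence the odd part of $H_c^2(O)$ equals the odd part of $H^2(STY)$, which the fibre integral identifies with $\mathbb R$.

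By the Vietoris–Begle theorem, a proper surjection with acyclic fibres induces an isomorphism on $H_c^*$. It remains to check that the fibres of $r$ are acyclic. Over $M$ they are points, and over $\infty$ they are the sets $G^{-1}(v)$.

The part of $G^{-1}(v)$ where both points are at infinity compactifies the space of pairs of nonzero vectors with $y-x\in\mathbb R_{>0}v$, modulo dilation. Normalizing to $y-x=v$ shows that this part is a 3-ball with two holes, at $x=0$ and at $y=0$. The two parts where one point is finite are copies of the rational homology ball $C_1$, and they fill the holes. So $G^{-1}(v)$ is acyclic. ∎

Call $\vec f$ *generic* if each $f_i$ is Morse–Smale and, for every $\Gamma$, every point of $\bigcap_iP_i^{-1}K(f_i)$ satisfies three conditions:

1. it lies in the interior of $C_{2n}$;
2. each $P_i$ maps it to a regular point of $K(f_i)$;
3. the intersection is transverse there.

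These intersections are then compact 0-manifolds, hence finite. Since $\mathcal E_n$ contains all edge orientations, genericity persists when any $f_i$ is replaced by $-f_i$.

**Proof of the Theorem for generic $\vec f$.** By compactness, the sets $K(f_i)\cup K(-f_i)$ have $\iota$-invariant open neighbourhoods $U_i\subset C_2$ such that, for every $\Gamma$,
$$U_\Gamma=\bigcap_iP_i^{-1}U_i\quad\text{misses }\partial C_{2n}.$$
For each $f_i$, choose $O_i$ as above with $r^{-1}O_i\subset U_i$. Delete the closed set $\partial C_2\setminus r^{-1}O_i$ from $U_i$, so that $U_i\cap\partial C_2=r^{-1}O_i$. The set $O_i$ is a neighbourhood of (3). Let $W_i$ be any form as in §2.3 with $W_i|_{STY}$ supported in $O_i$.

Let $\omega_i$ be a closed form with compact support in $U_i$ that represents the image of
$$\tfrac12\big(\alpha(f_i)+\alpha(-f_i)\big)$$
in $H_c^2(U_i)$. This class is odd by (7). So $\omega_i|_{\partial C_2}$ and $r^*W_i$ both represent odd classes in $H_c^2(r^{-1}O_i)$ with fibre integral $1$.

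By Lemma 7, $r^*W_i-\omega_i|_{\partial C_2}=d\eta_i$ for some $\eta_i$ with compact support in $r^{-1}O_i$. Extend $\eta_i$ with compact support in $U_i$, and add $d\eta_i$ to $\omega_i$. This does not change the class of $\omega_i$ in $H^2_c(U_i)$, and it makes $(\omega_i,W_i)$ a propagating pair.

Since $U_\Gamma$ misses the boundary, integration is defined on $H_c^{6n}(U_\Gamma)$. By naturality of the cup product, $\bigwedge_iP_i^*\omega_i$ represents there the image of
$$2^{-3n}\sum_{\epsilon\in\{\pm1\}^{3n}}\ \prod_iP_i^*\alpha(\epsilon_if_i).$$
Each product is supported on the finite set $\bigcap_iP_i^{-1}K(\epsilon_if_i)$. Near each point of that set, it is a product of weighted Thom classes of transverse submanifolds. So the point contributes its intersection sign times the product of its weights. By Lemma 6,
$$I(\vec\omega)=N(\vec f).$$
Proposition 3 now says that (4) equals $z_n^{\rm KKT}(Y)$. ∎

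## 6. Genericity

The following lemma completes the proof of the Theorem. The metric stays fixed, and the directions $a_i$ vary with the functions $f_i$.

**Lemma 8.** *Generic tuples are residual among tuples of admissible functions, in the $C^\infty$ topology.*

*Proof.* We use parametric transversality. If local equations $e(\vec f,z)=0$ have surjective derivative in $\vec f$, then for a residual set of $\vec f$ their derivative in $z$ is surjective at every solution. Indeed, finitely many variations suffice near a given solution, so Sard's theorem applies there, and countably many such neighbourhoods cover all solutions.

For Morse–Smale $f$, every point of $K(f)$ satisfies one of the following systems.

| Location | Conditions | Number of equations |
|---|---|---|
| $z\in\partial_\infty$ | $G(z)=\pm a$ | $2$ |
| $(x,v)\in STM$ | $\nabla f(x)\in\mathbb Rv$ | $2$ |
| $(x,v)\in STM$ | $x\in A_q,\ x\in D_p$ | $2$ |
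| $x\ne y$ in $M$ | $x$ flows to $y$ | $2$ |
| $x\ne y$ in $M$ | $x\in A_c,\ y\in D_{c'}$ | $3+\operatorname{ind}c-\operatorname{ind}c'\ge2$ |
| $x\ne y$ in $M$ | $x$ flows to $y$, $\ y\in A_q,\ x\in D_p$ | $4$ |

An interior point of $K(f)$ that is not regular satisfies a system with at least three equations. By the stable manifold theorem with parameters, the equations depend smoothly on $f$. We claim that each system has surjective derivative in $f$.

For the first two systems, vary $a$, or vary $f$ near $x$ if $x$ is outside the closure of the end.

For the others, note that a variation $h$ of $f$ moves $\Phi^Tx$ by
$$-\int_0^Td\Phi^{T-t}\big(\nabla h(\Phi^tx)\big)\,dt.$$
Take $h$ supported near an interior point of a nonconstant segment and vanishing along the orbit. Then $\nabla h$ along the orbit is an arbitrary normal field supported near that point. So the endpoint can be moved in every direction transverse to the flow. This handles each condition separately:

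* For "$x$ flows to $y$", vary $f$ near a point of the segment. If the whole segment lies in the closure of the end, it is straight, and we vary $a$ instead.
* For "$x\in A_c$" with $x\ne c$, vary $f$ near a point of the forward orbit close to $c$. If $x=c$, move the critical point by a variation supported near $c$. The conditions on $D_{c'}$ are symmetric.

To combine the conditions of one system, put the segment condition first, then any conditions at critical points, and then the rest. A condition is unaffected by variations that vanish near its segment or its closed half-orbit. The later variations can be chosen in this way, because they are supported close to their own critical points. When $c=c'$, we also use that the two half-orbits lie on opposite sides of the level $f(c)$. So the derivative is block triangular with surjective diagonal blocks. This proves the claim.

The same argument applies to the system $x\in A_c$, $x\in D_{c'}$ with $x$ noncritical. It shows that the Morse–Smale condition is residual.

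Now fix $\Gamma$ and an open stratum $T$ of $C_{2n}$, of any codimension. Each $P_i$ maps $T$ into just one of $\partial_\infty$, $STM$ and the interior of $C_2$. Choose a corresponding system for each $f_i$, and pull it back to $T$. The functions $f_i$ vary independently, so the combined system has surjective derivative in $\vec f$. For a residual set of $\vec f$, all these combined systems are therefore cut out transversally.

Each has at least $6n$ equations, while $\dim T\le6n$. So it has solutions only if $T$ is the interior and each chosen system has exactly two equations. This gives conditions 1–3. ∎
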